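\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[a4paper,width=15.2cm]{geometry}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\db}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle_{x}}

\begin{document}

\begin{center}
{\Large\bf Rashba-type Lorentz violation from a scalar\\[2mm] confining potential}
\vspace{1cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The coefficient $H_{0i}$ of the Standard Model Extension (SME) gives the electron a Rashba interaction. It has been proposed that this coefficient comes from an asymmetry of the potential that traps matter in three dimensions. We show that a static scalar potential which varies along the extra dimension and at most one ordinary direction gives $H_{\mu\nu}=0$, however asymmetric it is, and that two ordinary directions are enough. For a fermion trapped on two modulated domain walls in five dimensions, the complex number $m+iH_{03}$ is a single overlap integral of the zero mode. From this formula we construct potentials that reproduce any given $m$ and $H_{0i}$, with all other Lorentz violation in the low-energy Hamiltonian as small as desired. We also obtain $H_{03}$ in closed form when the asymmetry lies only in the shape of weakly modulated walls. For a family of such walls, trapped-ion data limit the Rashba coupling several orders of magnitude more strongly than direct searches do.
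\end{abstract}

\newpage

\section{Introduction}\label{intro}

Fermions bound to an interface appear in both condensed matter and particle physics. Electrons at a semiconductor junction form a two dimensional gas, and an asymmetry of the well that holds them splits their spin states through the Rashba interaction \cite{Rashba,Winkler}. In the scenario of Rubakov and Shaposhnikov \cite{RS}, ordinary fermions are bound in a similar way to a domain wall in a space with one more dimension.

Ajaib \cite{Ajaib} connected these two pictures through the Standard Model Extension (SME) \cite{CK}, the effective field theory of Lorentz violation. He noted that the non-relativistic limit \cite{KL} of the term with coefficient $H_{0i}$ is a Rashba interaction, and obtained a limit of order $10^{-30}$~eV-m on its coupling. He then suggested that $H_{0i}$ could come from an asymmetry of the potential that confines us to three dimensions. The suggestion was based on analogy, and he left open the problem of finding a potential that both confines the fermion and produces $H_{0i}$.

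To our knowledge no such potential has been given. The known route to $H_{\mu\nu}$ is the vacuum value of an antisymmetric tensor field \cite{ABK}. Lorentz violation on a brane has been studied with a bulk vector field \cite{BC} and with a moving brane, where loops induce the spin independent coefficient $c_{\mu\nu}$ \cite{KN}. Closest to our mechanism is the work of Giudice, Raidal and Strumia \cite{GRS}. They showed that a spatially periodic mass in four dimensions lowers the limiting speed of a fermion, which is again an effect of the $c_{\mu\nu}$ type. In condensed matter, SME coefficients have been used to describe semimetals \cite{KLMSS}, and an electrostatic asymmetry between the two surfaces of a topological insulator film is known to give a Rashba-like splitting in two dimensions \cite{SLS}.

In this article we solve the problem for free fermions in a prescribed potential. We use only a real, static scalar potential in the Lorentz invariant Dirac equation in five dimensions. An asymmetry along the extra dimension alone cannot work. A potential that also varies along two ordinary directions, and has no mirror line in their plane, can give $H_{0i}$ any value while keeping all other Lorentz violation arbitrarily small.

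Section \ref{sme} fixes our notation for the SME. In section \ref{derive} we rule out the simpler potentials and derive a formula for $H_{03}$. Section \ref{walls} evaluates it for explicit walls, gives the construction and obtains a limit on the Rashba coupling. We interpret the asymmetry in section \ref{interpret} and summarize in section \ref{conclude}. The perturbative calculation is in Appendix A.

\section{Brief review of the $H_{\mu\nu}$ term}\label{sme}

The part of the SME that we need is ($\hbar=c=1$, signature $+---$)
\begin{equation}
{\cal L}=\bar\psi\Big[i(\gamma^\nu+c^{\mu\nu}\gamma_\mu)\partial_\nu-m-\tfrac12H_{\mu\nu}\sigma^{\mu\nu}\Big]\psi .
\label{lag}
\end{equation}
We take $H_{ij}=0$ and choose the third axis along $H_{0i}$, with $H_{03}\equiv h$. We keep only the symmetric components $c^{ab}$ with $a,b=1,2$, and write $V_{ab}=\delta_{ab}-c^{ab}$ and $k=(p_1,p_2)$. The Hamiltonian is then
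\begin{equation}
\Ham_4=\alpha_aV_{ab}k_b+\alpha_3p_3+\beta m+ih\,\beta\alpha_3 .
\end{equation}
With two sets of Pauli matrices $\tau_j$ and $\sigma_j$, we use the representation $\alpha_a=\tau_2\sigma_a$, $\alpha_3=\tau_3$, $\beta=\tau_1$. Here $i\beta\alpha_3=\tau_2$, so that
\begin{equation}
\Ham_4=\begin{pmatrix}p_3&\D_4^\dagger\\ \D_4&-p_3\end{pmatrix},
\qquad
\D_4=m+ih+i\sigma_aV_{ab}k_b .
\label{H4}
\end{equation}
The coefficient $h$ thus appears as the imaginary part of the mass in $\D_4$. It cannot be removed by a change of phases, because it enters the energies,
\begin{equation}
E^2=p_3^2+m^2+\big(|Vk|\pm h\big)^2 .
\label{disp}
\end{equation}
For $V=1$ this is the dispersion relation of \cite{Ajaib}. The non-relativistic Hamiltonian then contains $(h/m)(\Sigma_1p_2-\Sigma_2p_1)$, where $\Sigma_j/2$ is the spin. This is the Rashba interaction, with coupling
\begin{equation}
\alpha_{RLV}=\hbar c\,\frac{h}{m}.
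\end{equation}
The term is odd under parity and even under time reversal, so a real static potential is not forbidden from producing it. (The opposite assignment, quoted in \cite{Ajaib}, belongs to the components $H_{ij}$.)

For the electron, torsion pendulum data constrain coefficients of this type at the level of $10^{-27}$ to $10^{-26}$~GeV \cite{Heckel,Tables}. The value $10^{-26}$~GeV used in \cite{Ajaib} corresponds to
\begin{equation}
|h|/m\lesssim2\times10^{-23},\qquad|\alpha_{RLV}|\lesssim4\times10^{-30}\ \text{eV-m}.
\label{direct}
\end{equation}

\section{Rashba interaction term from a confining potential}\label{derive}

We now consider fermions in five dimensions, with extra coordinate $y$ and Lagrangian
\begin{equation}
{\cal L}_5=\bar\Psi\,(i\Gamma^A\partial_A-{\cal M})\,\Psi .
\label{lag5}
\end{equation}
The static scalar potential ${\cal M}$ is a matrix in flavor space. It is the only source of Lorentz violation.

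\textbf{Potentials that give no Rashba term:} The effective Lagrangian of a trapped fermion inherits the Lorentz transformations that leave ${\cal M}$ unchanged. If ${\cal M}$ depends only on $y$, these include the whole connected Lorentz group in four dimensions, and so $H_{\mu\nu}=0$. An added electrostatic potential $A_0(y)$ does not help, since it preserves rotations, under which $H_{0i}$ and $\epsilon_{ijk}H_{jk}$ are vectors.

If ${\cal M}$ depends on $y$ and on one ordinary coordinate $x^1$, the group $SO(1,2)$ acting on $(x^0,x^2,x^3)$ survives. Under this group $H_{\mu\nu}$ splits into the two vectors $H_{1\alpha}$ and $\epsilon^{\alpha\beta\gamma}H_{\beta\gamma}$, with $\alpha,\beta,\gamma=0,2,3$. There is no non-zero invariant vector, so again $H_{\mu\nu}=0$. A scalar potential must therefore vary along at least two ordinary directions.

\textbf{The model:} Let $x=(x^1,x^2)$. We take two flavors and
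\begin{equation}
{\cal M}=\begin{pmatrix}M(x,y)&N(x)\\ N(x)&-M(x,y-\ell)\end{pmatrix},
\label{pot}
\end{equation}
where $M$ and $N$ are real and periodic in $x$ with a common lattice, and $N$ is bounded. The function $M$ is a domain wall, which traps one chirality. The second flavor sees the opposite wall at a distance $\ell$, and $N$ mixes the two flavors. Without the dependence on $x$, this is the standard way of giving a mass to domain wall fermions \cite{AS,AAN}.

The fifth Dirac matrix in the Hamiltonian is $\alpha_y=\tau_2\sigma_3$, whose sign fixes the orientation of $y$. On Bloch waves with momenta $k$ and $p_3$ we have
\begin{equation}
\Ham_5=\begin{pmatrix}p_3&\D_5^\dagger\\ \D_5&-p_3\end{pmatrix},
\qquad
\D_5=\vec\sigma\cdot\vec\nabla+i\sigma_ak_a+{\cal M},
\label{H5}
\end{equation}
where $\vec\nabla=(\partial_1,\partial_2,\partial_y)$ acts on functions periodic in $x$. We write $\av{\cdots}$ for the average over a cell. Inner products, and the symbol $\int$ without a measure, include this average and the integral over $y$.

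\textbf{Zero mode:} Consider a single wall at $k=0$, and define
\begin{equation}
\D=\vec\sigma\cdot\vec\nabla+M,\qquad
K=\begin{pmatrix}0&\D^\dagger\\ \D&0\end{pmatrix},\qquad
J\begin{pmatrix}\phi\\ \chi\end{pmatrix}=\begin{pmatrix}-\chi^*\\ \phi^*\end{pmatrix}.
\end{equation}
The operator $J$ is antiunitary, with $J^2=-1$ and $J\vec\sigma J^{-1}=-\vec\sigma$. Since $M$ is real, $J\D J^{-1}=\D^\dagger$. Hence $K$ commutes with $\tau_1J$, and its eigenstates come in Kramers pairs. It also anticommutes with $\tau_3$, so its non-zero eigenvalues occur in sets of four, $(\lambda,\lambda,-\lambda,-\lambda)$.

Let $M=M_0(y)+W(x,y)$, where $M_0=\kappa\tanh\kappa y$ or $M_0=\kappa^2y$. We take $W$ proportional to a parameter $\varepsilon$, with $|W|\le|\varepsilon|C(\kappa+|M_0|)$ for some constant $C$. At $\varepsilon=0$ the only zero mode of $\D$ is $(e^{-\int M_0dy},0)^T$, and zero is an isolated double eigenvalue of $K$. The identity
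\begin{equation}
\D^\dagger\D=-\vec\nabla^2+M^2-\vec\sigma\cdot(\vec\nabla M),
\label{square}
\end{equation}
applied to $M_0$, shows that $W$ is a relatively bounded perturbation. For small $\varepsilon$, therefore, exactly two eigenvalues remain near zero, and their projector is analytic in $\varepsilon$ \cite[Ch.~VII]{Kato}. Two eigenvalues cannot form a set of four, so both stay exactly at zero. This is the argument that protects the Dirac point on the surface of a topological insulator \cite{FKM}.

Thus $\D$ has one normalized zero mode $w=(\phi,\chi)^T$, the zero mode of $\D^\dagger$ is $Jw$, and the rest of the spectrum of $K$ lies beyond a gap $\Delta>0$. The remainder of this section uses only these facts, and involves no expansion in $\varepsilon$.

\textbf{Four dimensional Hamiltonian:} Let $(Tw)(x,y)=w(x,y-\ell)$. At $k=0$ the operator for the second wall is $-T\D^\dagger T^{-1}$. For $k=p_3=N=0$, the Hamiltonian (\ref{H5}) therefore has four zero modes. Written as flavor doublets, they are
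\begin{equation}
\begin{aligned}
e_1&=(w,\,0),& e_2&=(0,\,TJw)&&\quad(\tau_3=+1),\\
e_1'&=(0,\,Tw),& e_2'&=(Jw,\,0)&&\quad(\tau_3=-1).
\end{aligned}
\end{equation}
The terms containing $k$ and $N$ form a perturbation $U$ of norm at most $\eta=|k|+\max|N|$. We use the following standard result of degenerate perturbation theory \cite{Kato}, with $P$ the projector on the zero modes. For $\eta<\Delta/4$ and $p_3=0$ there are exactly four states with $|E|<\Delta/2$. On these states the Hamiltonian is unitarily equivalent to $PUP+O(\eta^2/\Delta)$, with a universal constant in the error. The unitary is built from the perturbed and unperturbed projectors. Both commute with $\tau_3$, so the term $p_3\tau_3$ can be restored without further error.

Using $\langle Ju|Ju'\rangle=\langle u'|u\rangle$ and $k_\pm=k_1\pm ik_2$, we find the matrix elements
\begin{align}
\langle e_1'|\D_5|e_1\rangle&=\langle e_2'|\D_5|e_2\rangle=\langle Tw|N|w\rangle,\nonumber\\
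\langle e_2'|\D_5|e_1\rangle&=i\langle Jw|\sigma_ak_a|w\rangle=i(Fk_+-Gk_-),\\
\langle e_1'|\D_5|e_2\rangle&=i\langle w|\sigma_ak_a|Jw\rangle=i(Fk_+-Gk_-)^*,\nonumber
\end{align}
where $F=\int\phi^2$ and $G=\int\chi^2$. We choose the phase of $w$ so that $F\ge0$. This matrix has exactly the form of $\D_4$ in (\ref{H4}). The light states are therefore governed by
\begin{equation}
\Ham_{\rm eff}=\Ham_4+O(\eta^2/\Delta),
\label{Heff}
\end{equation}
with
\begin{gather}
m+ih=\av{N\rho},\qquad \rho(x)=\int dy\;w^\dagger(x,y-\ell)\,w(x,y),
\label{main}\\
V=\begin{pmatrix}F-\re G&-\im G\\-\im G&F+\re G\end{pmatrix}.
\label{V}
\end{gather}
The mass and the Rashba coefficient are the real and imaginary parts of one overlap integral. The SME coefficients $a_\mu$, $b_\mu$, $d_{\mu\nu}$, $e_\mu$, $f_\mu$, $g_{\lambda\mu\nu}$ and $H_{ij}$ are all absent at this order. The result covers relativistic momenta, since it requires only $\eta\ll\Delta$.

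\textbf{Mirror symmetry:} Complex conjugation reverses $\sigma_2$ and leaves $\sigma_1$ and $\sigma_3$ unchanged. The zero mode of the reflected wall $M(x^1,-x^2,y)$ is therefore $w^*(x^1,-x^2,y)$, and its overlap is
\begin{equation}
\rho_{\rm reflected}(x^1,x^2)=\rho^*(x^1,-x^2).
\label{mirror}
\end{equation}
Reflecting the whole potential preserves $m$ and reverses $h$. Any line in the $x$ plane can be taken as the $x^1$ axis, so $h=0$ whenever $M$ and $N$ have a common mirror line.

\textbf{Limiting speed:} The larger eigenvalue of $V$ is $v=F+|G|$. Since $F=\|\re\phi\|^2-\|\im\phi\|^2$, the Cauchy-Schwarz inequality gives
\begin{equation}
\int\big|\im\big[(T\phi)^*\phi\big]\big|\le2\,\|\re\phi\|\,\|\im\phi\|=\sqrt{\|\phi\|^4-F^2}.
\end{equation}
The left side does not depend on a constant phase, so the same bound holds for $\chi$ with $|G|$ in place of $F$. We add the two bounds, factorize the differences of squares, and use the Cauchy-Schwarz inequality again with $\|\phi\|^2+\|\chi\|^2=1$. The result is
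\begin{equation}
|h|\le\max|N|\,\sqrt{1-v^2}.
\label{ineq}
\end{equation}
In this model a non-zero $h$ is thus always accompanied by a non-zero $c^{ab}$. We show next that $c^{ab}$ can nevertheless be made arbitrarily small at fixed $h$.

\section{Rashba coupling for modulated walls}\label{walls}

We consider a linear wall whose position and slope are modulated,
\begin{equation}
M(x,y)=\kappa^2\big[(1+\xi(x))\,y-\zeta(x)\big].
\label{wall}
\end{equation}
Here $\zeta$ and $\xi$ are real trigonometric polynomials with zero mean, both proportional to $\varepsilon$. We set $\kappa=1$ unless it is shown, and define
\begin{equation}
\begin{gathered}
R_\nu=(\nu-\partial_1^2-\partial_2^2)^{-1},\qquad u=R_2\zeta,\qquad s=R_4\xi,\\
\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g .
\end{gathered}
\end{equation}
In Appendix A we show that $V=1+O(\varepsilon^2)$ and that
\begin{align}
\av{\rho}&=e^{-\ell^2/4}+O(\varepsilon^2),\label{rho0}\\
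\im\rho&=-\ell\,e^{-\ell^2/4}\Big[R_2\big(\{\zeta,s\}+\{\xi,u\}\big)+\{u,s\}\Big]+O(\varepsilon^3),\label{imrho}\\
\delta\equiv\tfrac12(c^{11}+c^{22})&=\av{(\partial_au)^2+\tfrac12(\partial_as)^2}+O(\varepsilon^3).\label{delta}
\end{align}
Our examples belong to the family
\begin{equation}
\begin{gathered}
\zeta=\zeta_0\sin\theta_1\sin\theta_2,\qquad
\xi=\xi_1\cos\theta_1+\xi_2\cos\theta_2,\\
N=m_0+m_1\cos\theta_2,
\end{gathered}
\label{family}
\end{equation}
with $\theta_1=q_1x^1$ and $\theta_2=q_2x^2$. We abbreviate $q_3^2=q_1^2+q_2^2$, $A_j=2+q_j^2$ and $B_j=4+q_j^2$.

\textbf{Arbitrary mass and Rashba coefficient:} Set $\xi_2=0$. The reflection $\theta_2\to\pi-\theta_2$ then preserves $M$ and reverses $\cos\theta_2$. By (\ref{mirror}), $\av{\rho}$ is real and $\av{\rho\cos\theta_2}$ is imaginary. Equation (\ref{main}) separates into
\begin{equation}
m=m_0\av{\rho},\qquad h=m_1\av{\cos\theta_2\,\im\rho}.
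\label{separate}
\end{equation}
In this case $u=\zeta/A_3$, $s=\xi/B_1$ and $\av{\cos\theta_2\{\zeta,\xi\}}=q_1q_2\zeta_0\xi_1/4$. In (\ref{imrho}) this average is multiplied by
\[
\frac1{A_2}\Big(\frac1{B_1}-\frac1{A_3}\Big)+\frac1{A_3B_1}=\frac{2q_2^2}{A_2A_3B_1},
\]
and we obtain
\begin{equation}
h=-m_1\left[\ell\,e^{-\ell^2/4}\,\frac{q_1q_2^3\,\zeta_0\xi_1}{2A_2A_3B_1}+O(\varepsilon^3)\right].
\label{h2}
\end{equation}

Now let $m$ and $h$ be given, together with a momentum $p_{\max}$ and an energy tolerance ${\cal E}>0$. Take $q_1=q_2=\ell=1$ and $\zeta_0=\xi_1=\varepsilon$ in units of $\kappa$. We fix the remaining parameters in three steps.
\begin{enumerate}
\item Choose $\varepsilon>0$ so small that $\|V-1\|\,p_{\max}<{\cal E}/2$ and that both averages in (\ref{separate}) are non-zero. The second condition can be met by (\ref{rho0}) and (\ref{h2}).
\item Solve (\ref{separate}) for $m_0$ and $m_1$.
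\item Increase $\kappa$ at fixed $\varepsilon$, $m_0$ and $m_1$. The dimensionless averages and $V$ do not change, while $\Delta\propto\kappa$. For large $\kappa$ the remainder in (\ref{Heff}) is below ${\cal E}/2$ for all $|k|\le p_{\max}$.
\end{enumerate}
No other light states appear in the Brillouin zone. Flat walls with $N=0$ have $|E|\ge|k|$ throughout the zone. Outside a fixed small neighborhood of $k/\kappa=0$, a gap of order $\kappa$ therefore survives for small $\varepsilon$ and $N/\kappa$. Inside it, (\ref{Heff}) applies.

The direction of $H_{0i}$ can be chosen by rotating the potential, so we have established our main result. \emph{For any $m$, $H_{0i}$, $p_{\max}$ and ${\cal E}>0$, there is a real static scalar potential in (\ref{lag5}) that confines exactly one light Dirac fermion with the following property. For all $|\vec p\,|\le p_{\max}$, its Hamiltonian differs in norm by less than ${\cal E}$ from the SME Hamiltonian with mass $m$ and with $H_{0i}$ as the only coefficient for Lorentz violation.} By section \ref{derive}, the number of directions along which this potential varies is the smallest possible.

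A Rashba term at the present experimental limit requires no hierarchy between $m_1$ and $m_0$. For the parameters above, the leading terms are
\begin{equation}
\frac hm=-\frac{m_1}{m_0}\,\frac{\varepsilon^2}{120},\qquad \delta=\frac{33}{800}\,\varepsilon^2 .
\label{numbers}
\end{equation}
With $m_1=m_0$ and $\varepsilon=5\times10^{-11}$, the limit (\ref{direct}) is reached with $\delta\simeq10^{-22}$. This is well below the limit on $\delta$ quoted at the end of this section.

\textbf{Uniform mixing:} In the example above, the mirror symmetry is broken by $M$ and $N$ together. The shape of the walls can also break it alone. For $N=m_0$, equation (\ref{main}) becomes
\begin{equation}
m=m_0\langle\cos\ell p_y\rangle,\qquad h=m_0\langle\sin\ell p_y\rangle,
\label{char}
\end{equation}
where $p_y=-i\partial_y$ and the expectation values are taken in the state $w$. The coefficient $h$ now measures the asymmetry of the momentum distribution along the extra dimension. The cell average of (\ref{imrho}) vanishes at second order, so the effect starts at third order. For any wall of the form (\ref{wall}), Appendix A gives
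\begin{equation}
\begin{gathered}
\frac hm=\frac{\ell^3}{3}\,\Lambda+O(\varepsilon^4),\\
\Lambda=[R_4\zeta,\xi,R_4\xi]-[R_2\zeta,\xi,R_2\xi]+[\zeta,R_4\xi,R_2\xi],
\end{gathered}
\label{h3}
\end{equation}
where $[f_1,f_2,f_3]=\av{f_1\{f_2,f_3\}}$. This holds at every fixed $\ell$, which need not be small.

For the family (\ref{family}) with $m_1=0$, we have $[\zeta,\cos\theta_1,\cos\theta_2]=q_1q_2\zeta_0/4$. Hence
\begin{equation}
\Lambda=\frac{\zeta_0\xi_1\xi_2}{4}\,q_1q_2(q_2^2-q_1^2)
\left[\frac1{A_1A_2A_3}-\frac1{B_1B_2B_3}-\frac2{A_1A_2B_1B_2}\right].
\end{equation}
Since $B_j=A_j+2$ and $A_3=A_1+A_2-2$, the bracket equals $2(A_1A_2+4A_1+4A_2)/\prod_jA_jB_j$. In terms of $X=q_3\zeta_0/A_3$ and $Y_j=q_j\xi_j/B_j$, the leading terms are
\begin{align}
\frac hm&=\frac{\ell^3}{6}\,XY_1Y_2\;\frac{q_2^2-q_1^2}{q_3B_3}\left(1+\frac4{A_1}+\frac4{A_2}\right),\label{h3ex}\\
\delta&=\tfrac14\,(X^2+Y_1^2+Y_2^2).
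\end{align}
Two separated walls thus produce a Rashba term whenever the three amplitudes are non-zero and the two periods are different.

\textbf{Limit on the Rashba coupling:} The inequality of arithmetic and geometric means gives $|XY_1Y_2|\le(4\delta/3)^{3/2}$. We also have $|q_2^2-q_1^2|/(q_3B_3)\le q_3/(4+q_3^2)\le1/4$, and the last factor in (\ref{h3ex}) is at most 5. Since $\frac5{24}(\frac43)^{3/2}<\frac13$, the leading terms obey
\begin{equation}
\left|\frac hm\right|\le\frac13\,(\kappa\ell)^3\,\delta^{3/2}
\label{bound}
\end{equation}
for all periods and all ratios of the amplitudes.

The spatial part of $c^{\mu\nu}$ has eigenvalues $\delta\pm|G|$ and $0$, so it is anisotropic by an amount of order $\delta$. Spectroscopy of Yb$^+$ limits four of the five anisotropic components for the electron, relative to the photon, to less than $3\times10^{-20}$ at two standard deviations \cite{Dreissen}. To apply this result we assume that the photon is isotropic and that the Sun moves slowly relative to the walls. We also assume a generic orientation, since the component symmetric about the Earth's axis is not measured. Then $\delta\lesssim10^{-19}$, and (\ref{bound}) gives
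\begin{equation}
|\alpha_{RLV}|\lesssim2\times10^{-36}\,(\kappa\ell)^3\ \text{eV-m}.
\label{newlimit}
\end{equation}
For $\kappa\ell\simeq1$ this is six orders of magnitude below (\ref{direct}). For $\kappa\ell\simeq7$, where the overlap $e^{-\kappa^2\ell^2/4}$ is as small as the electron Yukawa coupling, it is still more than three orders below. The limit (\ref{newlimit}) applies to the weakly modulated walls (\ref{family}) with uniform mixing. It does not replace the model independent limit, as (\ref{numbers}) shows.

\section{Interpretation of the asymmetry}\label{interpret}

At a semiconductor junction, the axis of the Rashba term is the direction of confinement. This feature does not carry over to the SME, because the extra dimension singles out none of our three directions. In our model $H_{0i}$ points along the one direction in which the potential is \emph{constant}, and its sign is set by the handedness of the potential in the other directions. If $q_1^\mu$ and $q_2^\mu$ are the wave vectors of the modulation, then in any observer frame
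\begin{equation}
H_{\mu\nu}\propto\epsilon_{\mu\nu\alpha\beta}\,q_1^\alpha q_2^\beta .
\end{equation}
The mechanism therefore predicts $\epsilon^{\mu\nu\alpha\beta}H_{\mu\nu}H_{\alpha\beta}=0$. By (\ref{ineq}), it also predicts that in the frame of the walls the limiting speed of the fermion is greatest along the Rashba axis.

Equation (\ref{square}) shows how a scalar can act on the spin. The gradient $\vec\nabla M$ enters like a Zeeman field. For a flat wall this field has a fixed direction, while for a modulated wall it forms a non-coplanar texture. A related effect is known in non-collinear magnets, where an exchange field produces a spin splitting that is odd in momentum without any spin-orbit coupling \cite{HYK}. There is also a parallel with the semiconductor problem, where the mean force on a bound state vanishes and the naive estimate of the Rashba coupling fails \cite{Winkler}. Here $\langle p_y\rangle$ vanishes identically, and this is why (\ref{h3}) begins with $\ell^3$.

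We have treated the potential as a given background, as in the problem posed in \cite{Ajaib}. We have not derived it from a scalar field equation, and we have not included gravity, the localization of gauge fields or loop corrections. A complete model would need these ingredients.

\section{Conclusion}\label{conclude}

We derived the $H_{0i}$ term of the SME from a potential that confines a fermion to three spatial dimensions. A static scalar potential must vary along at least two ordinary directions to produce this term. For the pair of walls studied here it must also lack a mirror line. The mass and the Rashba coefficient are then the real and imaginary parts of one overlap integral, and they can be given any values while the remaining Lorentz violation is made arbitrarily small. When the asymmetry is only in the shape of the walls, the effect is of third order in the modulation. For the family of walls that we evaluated, isotropy tests then constrain it far more strongly than direct searches.

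\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\renewcommand{\theHequation}{A.\arabic{equation}}

\textbf{Zero mode to second order:} Write $M=y+W$ with $W=\xi y-\zeta$, and let $\partial=\partial_1-i\partial_2$ and $\db=\partial_1+i\partial_2$. For real $f$ and $g$,
\begin{equation}
\im\,\partial(f\db g)=\im(\partial f\,\db g)=\{f,g\},\qquad\av{\{f,g\}}=0 .
\label{jac}
\end{equation}
Integration by parts shows that $[f_1,f_2,f_3]$ is totally antisymmetric. We expand $\phi=\sum\phi_n(x)|n\rangle$ and $\chi=\sum\chi_n(x)|n\rangle$ in real oscillator functions of $y$. These obey $(y+\partial_y)|n\rangle=\sqrt{2n}\,|n-1\rangle$ and $(y-\partial_y)|n\rangle=\sqrt{2n+2}\,|n+1\rangle$. With $\nu=2n+2$, the equation $\D w=0$ reads
\begin{equation}
\begin{gathered}
\sqrt\nu\,\phi_{n+1}+\partial\chi_n=-(W\phi)_n,\qquad
\sqrt\nu\,\chi_n+\db\phi_{n+1}=-(W\chi)_{n+1},\\
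\db\phi_0=-(W\chi)_0 .
\end{gathered}
\label{levels}
\end{equation}
The first two equations give
\begin{equation}
\begin{aligned}
\phi_{n+1}&=R_\nu\big[-\sqrt\nu\,(W\phi)_n+\partial(W\chi)_{n+1}\big],\\
\chi_n&=R_\nu\big[-\sqrt\nu\,(W\chi)_{n+1}+\db(W\phi)_n\big].
\end{aligned}
\label{rec}
\end{equation}
By section \ref{derive}, the solution exists and is analytic in $\varepsilon$. We fix it by $\av{\phi_0}=1$. Its norm is then $1+O(\varepsilon^2)$, which does not affect the leading terms below.

At zeroth order only $\phi_0=1$ is present. At first order the non-zero components are
\begin{equation}
\phi_1^{(1)}=\sqrt2\,u,\quad\phi_2^{(1)}=-\sqrt2\,s,\quad
\chi_0^{(1)}=-\db u,\quad\chi_1^{(1)}=\db s/\sqrt2 .
\label{first}
\end{equation}
It follows that $(W\chi^{(1)})_1=-(\zeta\db s+\xi\db u)/\sqrt2$ and $(W\chi^{(1)})_2=\xi\db s/\sqrt2$, while the higher components vanish. Since $W\phi^{(1)}$ is real, (\ref{rec}) gives
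\begin{equation}
\begin{gathered}
\im\phi_1^{(2)}=-\tfrac1{\sqrt2}R_2\big(\{\zeta,s\}+\{\xi,u\}\big),\qquad
\im\phi_n^{(2)}=0\quad(n\ge3),\\
\chi_0^{(2)}\doteq R_2(\zeta\db s+\xi\db u),\qquad
\chi_1^{(2)}\doteq-\sqrt2\,R_4(\xi\db s),\qquad
\chi_n^{(2)}\doteq0\quad(n\ge2).
\end{gathered}
\label{second}
\end{equation}
Here $\doteq$ means equality up to $\db$ of a real function.

For the normalized mode with $F\ge0$ we have $\delta=1-F=\|\chi\|^2+2\|\im\phi\|^2$ and $|G|\le\|\chi\|^2$. As $\im\phi=O(\varepsilon^2)$, equation (\ref{first}) gives (\ref{delta}) and $V=1+O(\varepsilon^2)$.

The overlap is
\begin{equation}
\rho=\sum_{n,n'}I_{nn'}\,(\phi_n^*\phi_{n'}+\chi_n^*\chi_{n'}),\qquad
I_{nn'}=\langle n|e^{\ell\partial_y}|n'\rangle .
\label{rhosum}
\end{equation}
Each $I_{nn'}$ is $e^{-\ell^2/4}$ times a real polynomial in $\ell$ of degree $n+n'$, and $I_{n'n}=(-1)^{n+n'}I_{nn'}$. In particular $I_{00}=e^{-\ell^2/4}$ and $I_{01}=\ell e^{-\ell^2/4}/\sqrt2$. The first order terms have zero mean, which proves (\ref{rho0}). Only pairs with odd $n+n'$ contribute to $\im\rho$. At second order this leaves
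\begin{equation}
\im\rho=2I_{01}\im\big(\phi_1^{(2)}+\chi_0^{(1)*}\chi_1^{(1)}\big),
\end{equation}
which is (\ref{imrho}).

\textbf{Moments of $p_y$:} We have $\sigma_3\D=ip_y+S$, where $S=\sigma_3M+\sigma_3\sigma_a\partial_a$ is Hermitian. The imaginary parts of $\langle\sigma_3\D\rangle=0$ and $\langle p_y^2\sigma_3\D\rangle=0$ give
\begin{equation}
\langle p_y\rangle=0,\qquad
\langle p_y^3\rangle=\tfrac i2\langle p_y^2S-Sp_y^2\rangle=\langle\sigma_3(1+\xi)p_y\rangle .
\end{equation}
There are no boundary terms, since each order of $w$ is a finite sum of oscillator functions. Combining the two relations,
\begin{equation}
\langle p_y^3\rangle=\langle\phi|\xi p_y|\phi\rangle-\langle\chi|\xi p_y|\chi\rangle-2\langle\chi|p_y|\chi\rangle .
\label{p3}
\end{equation}
To third order, the right side needs only (\ref{first}) and (\ref{second}). We use
\begin{equation}
\int dy\,\phi^*p_y\phi=\sum_n\sqrt{2n+2}\;\im(\phi_n^*\phi_{n+1}),
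\end{equation}
and the same formula for $\chi$. By (\ref{jac}), the second order part of $\langle\chi|p_y|\chi\rangle$ vanishes, and the terms omitted in (\ref{second}) do not contribute. With $t=R_2\xi$ and $r=R_4\zeta$, and using the symmetry of $R_\nu$, the third order terms are
\begin{align}
\langle\phi|\xi p_y|\phi\rangle&=\sqrt2\,\av{\xi\im\phi_1^{(2)}}=-[\zeta,s,t]+[u,\xi,t],\\
\langle\chi|\xi p_y|\chi\rangle&=\sqrt2\,\av{\xi\im(\chi_0^{(1)*}\chi_1^{(1)})}=-[\xi,u,s],\\
\langle\chi|p_y|\chi\rangle&=\sqrt2\,\im\av{\chi_0^{(1)*}\chi_1^{(2)}+\chi_0^{(2)*}\chi_1^{(1)}}\nonumber\\
&=2[\xi,R_4u,s]+[\zeta,s,R_2s]+[\xi,u,R_2s].
\end{align}
The identity $2R_2R_4=R_2-R_4$ gives $2R_4u=u-r$ and $2R_2s=t-s$, so that
\begin{equation}
2\langle\chi|p_y|\chi\rangle=[\xi,u,s]+2[r,\xi,s]+[\zeta,s,t]-[u,\xi,t].
\end{equation}
Substituting in (\ref{p3}), we find at this order
\begin{equation}
\langle p_y^3\rangle=-2\big([r,\xi,s]-[u,\xi,t]+[\zeta,s,t]\big)=-2\Lambda .
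\label{p3res}
\end{equation}

\textbf{Dependence on $\ell$:} Give $\zeta$ weight 1 and $\xi$ weight 2. The part of $W$ of weight $i$ raises the oscillator level by at most $i-1$. By induction in (\ref{levels}) and (\ref{rec}), a term of total weight $j$ contributes to $\phi_n$ only for $n\le j$, to $\chi_n$ only for $n\le j-1$, and to $\im\phi_n$ only for $n\le j-2$. By (\ref{rhosum}), the part of $\im\av{\rho}$ of weight $j$ is then $e^{-\ell^2/4}$ times a polynomial in $\ell$ of degree at most $j-2$.

Through third order in $\varepsilon$ we have $j\le6$, so the degree is at most four. The polynomial is odd, because $\im\av{\rho}=\langle\sin\ell p_y\rangle$. It has no linear term, because $\langle p_y\rangle=0$. Only the cubic term remains, and therefore
\begin{equation}
\langle\sin\ell p_y\rangle=-\frac{\ell^3}6\,e^{-\ell^2/4}\langle p_y^3\rangle+O(\varepsilon^4).
\end{equation}
Together with (\ref{rho0}), (\ref{char}) and (\ref{p3res}), this proves (\ref{h3}).

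\textbf{Spin dependence of the remainder:} Since $h/m$ is very small in the examples, we check that the remainder in (\ref{Heff}) does not hide a larger splitting. Refer $\Ham_{\rm eff}$ to the four zero modes of the flat walls. It is then analytic in $k$ and in the amplitudes in (\ref{family}).

Combine $J$ with $(x,y)\to(-x,\ell-y)$ and with the exchange of the two flavors. This antiunitary map has square $-1$, and its only effect on (\ref{H5}) at fixed momentum is $\zeta_0\to-\zeta_0$. The part of $\Ham_{\rm eff}$ that is even in $\zeta_0$ therefore has doubly degenerate levels.

Translations by half a period reverse either $(\zeta_0,\xi_1)$ or $(\zeta_0,\xi_2,m_1)$, and they leave $\Ham_{\rm eff}$ unchanged. Every term odd in $\zeta_0$ must then contain $\zeta_0\xi_1m_1$ or $\zeta_0\xi_1\xi_2$. These are the factors in (\ref{h2}) and (\ref{h3ex}). The part of the remainder that splits the spin states thus carries the same small factors as $h$, and it vanishes as $\kappa\to\infty$.

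\end{document}
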